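\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathscr G}
\newcommand{\FF}{\mathscr F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}

\title{A short proof of Leal's ramification bound\\ for \'etale cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=k((\pi))$, with $k$ perfect of characteristic $p>0$, let $(X,U)$ be a proper strictly semi-stable pair over $\OO_K$, and let $\GG$ be a smooth $\ell$-adic sheaf of rank one on $U$, tame along the horizontal boundary. For relative curves, Leal deduced from the Kato--Saito conductor formula that a bound on the logarithmic ramification of $\GG$ along the special fiber also bounds the ramification of $H^*_c(U_{\overline K},\GG)$.

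We give a short proof, valid in every relative dimension, that uses neither a conductor formula nor characteristic cycles. We show that the stalks of the nearby cycles are invariant under a substitution $\pi\mapsto\pi(1+a\pi^n)$ with $a$ transcendental, and we obtain the bound by differentiating with respect to $a$.
\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and $K$ a complete discrete valuation field with residue field $k$. Consider a strictly semi-stable pair $(X,U)$ of relative dimension $d$ over $\OO_K$, with $X$ proper and connected. For each irreducible component $D_i$ of $D=X-U$, write $M_i$ for the fraction field of the completed local ring of $X$ at the generic point of $D_i$. (Henselizing instead of completing gives the same filtered Galois group.) We write $G^s_{M,\log}$ for the logarithmic ramification groups \cite{AS02} of a complete discrete valuation field $M$ and, for real $t\geq0$, we write $G^{t+}_{M,\log}$ for the closure of their union over $s>t$.

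Fix a prime $\ell\neq p$ and a smooth $\overline{\Q}_\ell$-sheaf $\GG$ on $U$ that is tamely ramified along $D_K$. Leal \cite{Leal} proposed the following.

\begin{conjecture}\label{conj}
Suppose that the action of $G^{t+}_{M_i,\log}$ on the geometric generic stalk of $\GG$ is trivial for all $i$. Then so is the action of $G^{t+}_{K,\log}$ on $H^q_c(U_{\overline K},\GG)$, for all $q$.
\end{conjecture}

She proved it when $K$ has characteristic $p$, $\GG$ has rank one and $d=1$. Her proof twists $\GG$ by characters of tame extensions of $K$ and computes Swan conductors by the formula of Kato and Saito \cite{KS13}. It also needs semi-stable models over these extensions and Kato's theorem on conductors under blow-up. When the base is the henselization of a smooth curve, the bound was proved in every rank and dimension by Hu and Teyssier \cite{HT} for smooth $X$ and by Hu \cite{Hu} for semi-stable $X$; see also \cite[\S4]{HT25}. Those proofs rest on Beilinson's singular support, Saito's characteristic cycle, and semi-continuity theorems for conductors.

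The purpose of this paper is to give a simpler proof of Leal's theorem. It works for all $d$, and we state the result in that form as Theorem~\ref{the:main}. The argument consists of one computation with power series and one with Witt vectors. Beyond classical ramification theory, it uses only Zariski--Nagata purity and the general formalism of nearby cycles. As in \cite{Leal}, the comparison of the conductors of Kato and of Abbes--Saito serves to translate the hypothesis.

Several ideas come from earlier work. The reduction to nearby cycles is that of \cite{HT}. Comparing the pull-backs of a sheaf under two logarithmically close maps is the principle behind the dilatations of Abbes and Saito \cite{AS09}, and Lemma~\ref{lem:witt} is an easy form of their calculation for characters. Measuring ramification by the distances from an approximate root of an equation to its roots goes back to Krasner; see Deligne \cite{De84} and Fontaine \cite[\S1]{Fo}. What we add is the criterion of Proposition~\ref{prop:criterion}, and the observation that it can be checked on nearby cycles by lifting a single automorphism.

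Section~2 collects the facts that we quote. Section~3 proves the criterion, Section~4 lifts the automorphism, and Section~5 combines the two.

\section{Preliminary notions}

From now on $K$ has characteristic $p$, and we fix an identification $K=k((\pi))$.

\subsection{The upper numbering}

Since $k$ is perfect, the groups $G^s_{K,\log}$, $s>0$, are the classical upper ramification groups. In particular $G^{t+}_{K,\log}$ is a pro-$p$ group. Let $L/K$ be a totally ramified Galois extension of degree $e$, with group $G$, normalized valuation $v$ and uniformizer $\varpi$. Put $i(g)=v(g\varpi-\varpi)$ and $G_y=\{g\in G: i(g)\geq y+1\}$. Then $G^{\varphi(y)}=G_y$, where $\varphi$ is the continuous, strictly increasing function given by
\begin{equation}\label{eq:herbrand}
e\,(\varphi(y)+1)=\sum_{g\in G}\min(i(g),y+1);
\end{equation}
see \cite[IV, \S3, Lemma 3]{Se}.

\subsection{Ramification of characters}

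Let $M$ be a complete discrete valuation field of characteristic $p$, with normalized valuation $v$, and let $\chi\in H^1(M,\Q/\Z)$. By Artin--Schreier--Witt theory, the $p$-primary part of $\chi$ is represented by a Witt vector $(f_0,\dots,f_{s-1})\in W_s(M)$ for some $s$. Kato's Swan conductor $\Sw_M\chi$ is the least integer $n\geq0$ for which there is such a representative with
\begin{equation}\label{eq:swan}
p^{s-1-i}\,v(f_i)\geq-n\qquad(0\leq i<s);
\end{equation}
see \cite[\S3]{Ka}. It is zero if $\chi$ is tame, and it visibly does not increase under an extension of $M$ of ramification index one. It equals the logarithmic slope of $\chi$; that is, for real $t\geq0$,
\begin{equation}\label{eq:compare}
\chi(G^{t+}_{M,\log})=0\iff\Sw_M\chi\leq t.
\end{equation}
This is proved in \cite[\S9, Corollaire 9.12]{AS09} when the residue field of $M$ is finitely generated over a perfect field, which is the case we need, and in \cite{KS19} in general.

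\subsection{Semi-stable pairs}

All we use about semi-stability is that, \'etale locally, $X$ is \'etale over
\begin{equation}\label{eq:chart}
\Spec\OO_K[T_0,\dots,T_d]/(T_0\cdots T_r-\pi),
\end{equation}
with $D$ defined by $T_0\cdots T_m=0$, for some $0\leq r\leq m\leq d$. We may use our fixed $\pi$ in every chart, by absorbing a unit into $T_0$. Note that $U\subset X_K$. We call a component of $D$ vertical if it lies in the special fiber $X_k$, and horizontal otherwise.

\begin{definition}
Let $n\geq0$ be an integer. A character $\chi\in H^1(U,\Q/\Z)$ is \emph{$n$-bounded} if $\Sw_{M_i}\chi\leq n$ for vertical $D_i$ and $\Sw_{M_i}\chi=0$ for horizontal $D_i$.
\end{definition}

For any field extension $k_1/k$, the charts show that $D$ stays reduced after base change to $k_1[[\pi]]$. The ramification indices along its components are therefore one, and these bounds persist. They also persist under \'etale localization.

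\subsection{Nearby cycles}\label{sec:nearby}

Let $k$ be algebraically closed, $\Lambda$ a finite field of characteristic $\ell$, and $\mathscr H$ any constructible sheaf of $\Lambda$-modules on $X_K$. The nearby cycles $R^q\Psi\mathscr H$ are sheaves on $X_k$ with an action of $G_K$. The stalk at a closed point $x$ is the $G_K$-module
\[
(R^q\Psi\mathscr H)_x=H^q\bigl(\Spec(\OO^{sh}_{X,x}\otimes_{\OO_K}\overline K),\mathscr H\bigr),
\]
and the same description holds over any strictly henselian trait. We need three standard facts.
\begin{itemize}
\item[(a)] The stalks are finite \cite[Th\'eor\`eme 3.2]{De77}.
\item[(b)] The formation of $R^q\Psi\mathscr H$, with its Galois action, commutes with base change along a surjective morphism of strictly henselian traits \cite[Proposition 3.7]{De77}.
\item[(c)] As $X$ is proper, there is a $G_K$-equivariant spectral sequence \cite[\S2.1]{De73}
\[
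H^i(X_k,R^q\Psi\mathscr H)\Longrightarrow H^{i+q}(X_{\overline K},\mathscr H).
\]
\end{itemize}

\section{\texorpdfstring{The action of $G^{n+}_{K,\log}$}{The action of the ramification groups}}

In this section and the next, $k$ is algebraically closed and $n\geq0$ is an integer. Let $a$ be an indeterminate and $k_1$ a \emph{separable} closure of $k(a)$, so that the derivation $d/da$ extends to $k_1$. Put $K_1=k_1((\pi))$, and let $\sigma$ be the continuous $k_1$-automorphism of $K_1$ defined by
\[
\sigma(\pi)=u\pi,\qquad u=1+a\pi^n\in\OO_{K_1}^\times.
\]
We identify Galois modules with \'etale sheaves on the spectrum of the field.

\begin{proposition}\label{prop:criterion}
Let $N$ be a finite continuous $G_K$-module and $N_1$ its pull-back to $\Spec K_1$. If $\sigma^*N_1\cong N_1$, then $G^{n+}_{K,\log}$ acts trivially on $N$.
\end{proposition}

\begin{proof}
Let $L=k((\varpi))$ be the Galois extension of $K$ cut out by $N$, with group $G$ and degree $e$. Write $\pi=h(\varpi)$, where $h\in k[[Z]]$ has order $e$. The conjugates $g\varpi$ are $e$ distinct roots of $h(Z)-\pi$, so Weierstrass preparation gives
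\begin{equation}\label{eq:weier}
h(Z)-\pi=\varepsilon(Z)\prod_{g\in G}(Z-g\varpi),\qquad\varepsilon\in\OO_L[[Z]]^\times.
\end{equation}

The field cut out by $N_1$ is $L_1=L\otimes_KK_1=k_1((\varpi))$; let $v$ be its normalized valuation. The field cut out by $\sigma^*N_1$ is $L_1\otimes_{K_1,\sigma}K_1$. By hypothesis the two are isomorphic over $K_1$, so $\sigma$ extends to an automorphism of $L_1$. This automorphism fixes $k_1$, and it preserves $v$ because the valuation of $K_1$ extends uniquely. It therefore sends $\varpi$ to a uniformizer $z$ of $L_1$ satisfying
\begin{equation}\label{eq:z}
h(z)-\pi=a\pi^{n+1}.
\end{equation}
Replacing $\varpi$ by a conjugate does not change $h$, so we may assume that $b=v(z-\varpi)$ is the largest of the numbers $v(z-g\varpi)$. Then $v(z-g\varpi)=\min(i(g),b)$ for every $g$. Taking valuations in \eqref{eq:z} and using \eqref{eq:weier}, we find
\begin{equation}\label{eq:first}
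e(n+1)=b+\sum_{g\neq1}\min(i(g),b).
\end{equation}
By \eqref{eq:herbrand}, this says that $\varphi(b-1)=n$.

Now let $\partial$ be the continuous derivation of $k_1((\varpi))$ that applies $d/da$ to each coefficient. It vanishes on $L$ and does not decrease valuations. Applying it to \eqref{eq:z} gives
\[
h'(z)\,\partial z=\pi^{n+1}.
\]
Here $v(\partial z)=v(\partial(z-\varpi))\geq b$. Since $z$ and $\varpi$ are both uniformizers and $h'\in k[[Z]]$, we have $v(h'(z))=v(h'(\varpi))$, which is $\sum_{g\neq1}i(g)$ by \eqref{eq:weier}. Hence
\begin{equation}\label{eq:second}
e(n+1)\geq b+\sum_{g\neq1}i(g).
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second} shows that $i(g)\leq b$ for all $g\neq1$. So $G_y=1$ for $y>b-1$; equivalently, $G^s=1$ for $s>\varphi(b-1)=n$.
\end{proof}

\begin{remark}
The role of $a$ can be seen on the equation $y^p-y=\pi^{-c}$, with $p\nmid c$ and $c>n\geq1$. The automorphism $\sigma$ changes the right side by a series with leading term $-ca\pi^{n-c}$. Even when $p$ divides $c-n$, this term cannot be removed by a change of variable, because $a$ is not a $p$-th power in $k_1$.
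\end{remark}

\section{Lifting the automorphism}

Let $x$ be a closed point of $X_k$. There is a unique point of $X\otimes_{\OO_K}\OO_{K_1}$ above $x$, and its residue field is $k_1$. Let $A$ be the henselization of the local ring at that point. It is strictly henselian. Put $U_A=U\times_X\Spec A$.

\begin{proposition}\label{prop:lift}
The automorphism $\sigma$ of $\OO_{K_1}$ extends to an automorphism $\tau$ of $A$ that preserves $U_A$ and fixes the restriction to $U_A$ of every $n$-bounded character $\chi\in H^1(U,\Q/\Z)$.
\end{proposition}

By purity, the invariance of $\chi$ can be tested in codimension one. There it comes from the following lemma.

\begin{lemma}\label{lem:witt}
Let $M\supset k$ be a complete discrete valuation field. Let $\tau$ be a $k$-automorphism of $M$ that preserves the normalized valuation $v$ and satisfies
\begin{equation}\label{eq:close}
v\bigl(\tau(f)/f-1\bigr)\geq n\qquad\text{for all }f\in M^\times,
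\end{equation}
a condition that is automatic for $n=0$. If $\chi\in H^1(M,\Q/\Z)$ and $\Sw_M\chi\leq n$, then $\tau^*\chi-\chi$ is unramified.
\end{lemma}

\begin{proof}
The roots of unity lie in $k$ and are fixed by $\tau$. So if the prime-to-$p$ part of $\chi$ is the Kummer class of $f\in M^\times$, then that of $\tau^*\chi-\chi$ is the Kummer class of the unit $\tau(f)/f$, which is unramified.

Represent the $p$-primary part by $w=\sum_iV^i[f_i]\in W_s(M)$ satisfying \eqref{eq:swan}. Here $V$ is the Verschiebung, $[f_i]\in W_{s-i}(M)$ is the Teichm\"uller lift, and zero terms are omitted. With $u_i=\tau(f_i)/f_i$, we have
\[
\tau(w)-w=\sum_iV^i\bigl([f_i]\cdot([u_i]-1)\bigr).
\]
The vector $[u_i]-1$ vanishes in $W_{s-i}(\OO_M/\mm_M^n)$, so its components $\beta_j$, $0\leq j\leq s-1-i$, lie in $\mm_M^n$. The components of $[f_i]\cdot([u_i]-1)$ are $f_i^{p^j}\beta_j$, and these are integral by \eqref{eq:swan}. Thus $\tau(w)-w$ lies in $W_s(\OO_M)$, and so it defines an unramified character.
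\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Choose a chart \eqref{eq:chart} at $x$, and let $c_i\in k$ be the value of $T_i$ at $x$. After permuting $T_0,\dots,T_r$, we may assume that $c_0=0$. Then $A$ is the henselization of
\[
B=\OO_{K_1}[T_0,\dots,T_d]/(T_0\cdots T_r-\pi)
\]
at the maximal ideal $(T_0,T_1-c_1,\dots,T_d-c_d)$, and these generators form a regular system of parameters of $A$. Extend $\sigma$ by setting
\[
\tau(T_0)=uT_0,\qquad\tau(T_i)=T_i\quad(i\geq1).
\]
This multiplies $T_0\cdots T_r-\pi$ by the unit $u$, so it defines an automorphism of $B$. It preserves the maximal ideal above, so it induces an automorphism $\tau$ of $A$. Each ideal $(T_i)$ is preserved, and hence so is $U_A$. Moreover $\tau$ is the identity on $B/\pi^nB$, and therefore on $A/\pi^nA$.

The height one primes of $A$ outside $U_A$ are the ideals $\mathfrak p=(T_i)$ with $i\leq m$ and $c_i=0$. Fix one, and let $M$ be the fraction field of the completion of $A_{\mathfrak p}$. Then $\tau$ acts on $M$ and preserves its valuation. We claim that $\tau^*\chi-\chi$ is unramified at $\mathfrak p$.
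\begin{itemize}
\item[--] If $i>r$, then $\mathfrak p$ is horizontal and $\Sw_M\chi=0$. Lemma~\ref{lem:witt} applies with $0$ in place of $n$.
\item[--] If $i\leq r$, then $\pi\in\mathfrak p$ and $\Sw_M\chi\leq n$. Condition \eqref{eq:close} holds for the units of $\OO_M$, because $\tau$ is the identity modulo $\pi^n$. It holds for the uniformizer $T_i$, because $\tau(T_i)/T_i$ is $1$ or $u$. So it holds on all of $M^\times$, and Lemma~\ref{lem:witt} applies again.
\end{itemize}
By Zariski--Nagata purity \cite[X, \S3]{SGA1}, a finite \'etale cover of a dense open subset of a regular scheme that is unramified in codimension one extends to a finite \'etale cover of the whole scheme. Hence the character $\tau^*\chi-\chi$ of $\pi_1(U_A)$ factors through $\pi_1(\Spec A)$, which is trivial.
\end{proof}

\section{Main results}

We return to an arbitrary perfect field $k$. The case $d=1$ of the following statement is the main theorem of \cite{Leal}.

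\begin{theorem}\label{the:main}
If $K$ has characteristic $p$ and $\GG$ has rank one, then Conjecture~\ref{conj} holds, in every relative dimension.
\end{theorem}

We first prove a local statement. Let $j:U\to X_K$ be the inclusion and $\Lambda$ a finite field of characteristic $\ell$. Fix an embedding $\Lambda^\times\subset\Q/\Z$. A locally constant sheaf of $\Lambda$-modules of rank one on $U$, or on $U_A$, is then determined up to isomorphism by a character with values in $\Q/\Z$.

\begin{proposition}\label{prop:local}
Suppose that $k$ is algebraically closed. Let $\FF$ be a locally constant sheaf of $\Lambda$-modules of rank one on $U$ whose character is $n$-bounded. Then $G^{n+}_{K,\log}$ acts trivially on $R^q\Psi(j_!\FF)$ for all $q$.
\end{proposition}

\begin{proof}
It suffices to treat the stalk $N$ at a closed point $x$ of $X_k$. It is finite by \S\ref{sec:nearby}(a). Take $A$ and $\tau$ as in Proposition~\ref{prop:lift}. Let $f:\Spec A[1/\pi]\to\Spec K_1$ be the structure map, and let $\mathscr H$ be the extension by zero of $\FF|_{U_A}$ to $\Spec A[1/\pi]$. By \S\ref{sec:nearby}(b), the pull-back of $N$ to $\Spec K_1$ is $N_1=R^qf_*\mathscr H$.

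Proposition~\ref{prop:lift} gives $f\circ\tau=\sigma\circ f$ and $\tau^*\mathscr H\cong\mathscr H$. As $\sigma$ and $\tau$ are isomorphisms, it follows that
\[
\sigma^*N_1\cong R^qf_*(\tau^*\mathscr H)\cong R^qf_*\mathscr H=N_1.
\]
Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
The sheaf $\GG$ comes from a continuous character $\pi_1(U)\to\OO_E^\times$, for some finite extension $E$ of $\Q_\ell$. Let $\GG_\nu$ be the sheaf given by its reduction modulo $\mm_E^\nu$. Put $\Lambda=\OO_E/\mm_E$, $\FF=\GG_1$ and $n=\lfloor t\rfloor$. The character of $\FF$ is $n$-bounded: this follows from \eqref{eq:compare} at the vertical components and from tameness at the horizontal ones.

We show that the group $P=G^{n+}_{K,\log}$, which contains $G^{t+}_{K,\log}$, acts trivially on the cohomology. Replacing $K$ by $\bar k((\pi))$ changes neither $P$ nor the cohomology groups, and it preserves $n$-boundedness. So we may assume that $k$ is algebraically closed.

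Since $P$ is pro-$p$, the class of finite continuous $P$-modules of $\ell$-power order with trivial action is closed under extensions, as well as under subquotients. Proposition~\ref{prop:local} and the spectral sequence of \S\ref{sec:nearby}(c) therefore show that $P$ acts trivially on
\[
H^q(X_{\overline K},j_!\FF)=H^q_c(U_{\overline K},\FF)
\]
for all $q$. By induction, using the exact sequences $0\to\FF\to\GG_{\nu+1}\to\GG_\nu\to0$, it acts trivially on every $H^q_c(U_{\overline K},\GG_\nu)$. Hence it acts trivially on
\[
H^q_c(U_{\overline K},\GG)=\Bigl(\varprojlim_\nu H^q_c(U_{\overline K},\GG_\nu)\Bigr)\otimes_{\OO_E}\overline{\Q}_\ell.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on the rank is used to replace $t$ by an integer and to prove Proposition~\ref{prop:lift}. The hypothesis on the characteristic is needed already to define $\sigma$. We make no claim about higher rank or mixed characteristic.
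\end{remark}

\end{document}
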